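\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{lemma}[thm]{\textbf{Lemma}}
\newtheorem{prop}[thm]{\textbf{Proposition}}
\newtheorem{cor}[thm]{\textbf{Corollary}}
\newtheorem{rem}[thm]{\textbf{Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}

\begin{document}
\title{Nondegeneracy of frozen planet orbits\\ without elliptic integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cieliebak, Frauenfelder and Volkov proved that all critical points are
nondegenerate for a family of nonlocal functionals which connects the free
fall to the helium atom with mean interaction. We derive this theorem from
one Wronskian identity and one integration. We also give short proofs of
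their uniqueness theorem for the symmetric frozen planet orbit and of their
orientability theorem for determinant lines. The Morse index of the orbit
turns out to be zero for the reduced functional, but one for the
two-electron functional, which changes the sign of the integral count.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a {\em frozen planet orbit} of helium, the two electrons are confined to
a ray issuing from the nucleus. One of them bounces periodically off the
nucleus and the other hovers farther out. Such orbits were found
numerically in~\cite{WRT}.

Frauenfelder~\cite{F1} introduced a model in which the electrons interact
only through their mean positions, and showed that it has a unique simple
periodic orbit. Using the regularization of Barutello, Ortega and
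Verzini~\cite{BOV}, Cieliebak, Frauenfelder and Volkov~\cite{CFV1}
described the orbits of this model as critical points of a functional
$\BB_{av}$, and deduced existence for the true interaction by a homotopy.
Other existence proofs for the true interaction use shooting~\cite{Z} or a
mountain pass~\cite{BCT}. The present paper gives new proofs of the three
theorems of the sequel~\cite{CFV2}, and we keep their lettering. The first
is the following (see Corollary~\ref{cor:mean}).
\smallskip

\textbf{Theorem\,A: }
{\it At every negative energy the helium atom with mean interaction has
exactly one normalized simple symmetric frozen planet orbit, and this orbit
is nondegenerate. Its Morse index is $0$ for the reduced functional
$\FF_\rho$ below and $1$ for $\BB_{av}$.}
\smallskip

The index statement differs from that of~\cite{CFV2}; see the remark at the
end of this introduction. The reduced functional is the member with
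parameter $\rho=(\sqrt2-1)^2$ of the family
$$
  \FF_r(z)=2\|z\|^2\|z'\|^2+\frac{2}{\|z\|^2}+r\frac{\|z\|^2}{\|z^2\|^2},
$$
where $z$ is a nonzero real valued loop and all norms are $L^2$-norms.
Because of the invariance under time shift, a critical point is called
{\em nondegenerate} if the kernel of its Hessian is one-dimensional. The
main theorem is the following (see Theorem~\ref{thm:nondeg}).
\smallskip

\textbf{Theorem\,B: }
{\it If $r\geq0$, then all critical points of $\FF_r$ are nondegenerate.}
\smallskip

The only earlier proof we know is the one in~\cite{CFV2}. It expresses the
norms of a critical point by complete elliptic integrals, and then uses a
recursion formula, a Riccati equation and a monotonicity lemma for these
integrals. The case $r=0$ is taken from the Fourier computation
in~\cite{FW}.

We start from the same first integral as~\cite{CFV2}, but we linearize it
instead of solving it. This gives a closed formula for the Wronskian of
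$z'$ and an element $\xi$ of the kernel. Dividing the formula by a positive
function and integrating shows that the Wronskian vanishes. The argument
treats all $r\geq0$ and all multiple covers at once. Wronskians are a
classical tool for nondegeneracy, see e.g.~\cite{K}; what is specific to
our proof is the pair of identities~\eqref{eq:W} and~\eqref{eq:weight}.

Theorem A then follows from a minimization, the maximum principle, and the
completion of a square. The reduction of $\BB_{av}$ to $\FF_\rho$ is an idea
of~\cite{CFV2}. No compactness or continuation argument is needed.

The third theorem serves in~\cite{CFV2} to count orbits with signs. Let
$E\subset F$ be a dense and compact inclusion of real Hilbert spaces. Let
$\FF_s^{>\mathfrak R}(E,F)$ be the space of Fredholm operators $E\to F$
which are self-adjoint in $F$ and have spectrum in $(\mathfrak R,\infty)$.
Then we have (see Theorem~\ref{thm:det}):
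\smallskip

\textbf{Theorem\,C: }
{\it The determinant line bundle over $\FF_s^{>\mathfrak R}(E,F)$ is
canonically oriented.}
\smallskip

In~\cite{CFV2} a section is built from a regularized product of eigenvalues
and shown to be continuous. We shift the spectrum to the right until the
operator is invertible. Transport of orientations along paths is standard
in gauge theory (see e.g.~\cite{B}), and the resulting sign is that of Leray
and Schauder~\cite{LS}, so we claim no novelty for this technique.
\smallskip

\textbf{Remark: }
Theorem A of~\cite{CFV2} (we refer to the arXiv version) gives the Morse
index for $\BB_{av}$ as $0$. This value is correct for $\FF_\rho$ but not
for $\BB_{av}$. Indeed, put the outer electron at a constant position $u$,
and let $m$ be the mean position of the inner one. The part of $\BB_{av}$
which depends on $u$ is $2/u-1/(u-m)$. At its critical point
$u=\sqrt2\,(u-m)$ the second derivative equals $4(1-\sqrt2)/u^3<0$. This
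fits with the mountain pass geometry found in~\cite{BCT}.

The integral count of orbits with instantaneous interaction
\cite[Corollary B]{CFV2} is deduced there from Theorems A and C and the
analysis of~\cite{CFV1,F2}. We do not revisit this deduction, and only note
that with the weights $(-1)^{\rm index}$ it yields $-1$ in place of $1$.
The existence of such orbits is unaffected.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The functionals $\FF_r$ and their critical points}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Symmetric orbits are antiperiodic in the regularized variable, so we treat
periodic and antiperiodic functions together. Let
$$
  H^2_\pm:=\{z\in H^2_{loc}(\R,\R)\mid z(\tau+1)=\pm z(\tau)\}.
$$
All integrals, norms and inner products are taken over $[0,1]$. For
$r\in\R$ and $0\neq z\in H^2_\pm$ we set
$$
  A:=\|z\|^2,\quad B:=\|z^2\|^2,\quad K:=\|z'\|^2,\quad
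  c:=\frac1{A^2},\quad k:=\frac{r}{2B}.
$$
Then $\FF_r=2A(K+c+k)$. Its $L^2$-gradient is $\nabla\FF_r=-4AG$, where
\begin{equation}\label{eq:G}
  G:=z''+bz+2az^3,\qquad a:=\frac kB,\qquad b:=\frac{c-k-K}{A}.
\end{equation}
So the critical points are the solutions of $G=0$, and they are smooth. The
{\em Hessian} is the derivative of the gradient. Given $z,\xi\in H^2_\pm$,
we write
$$
  \delta f:=\frac{d}{ds}\Big|_{s=0}f(z+s\xi)
$$
for any quantity $f$ depending on $z$. At a critical point $z$, the kernel
of the Hessian consists of those $\xi$ for which $\delta G=0$. It contains
$z'$ by invariance under time shift. The following is Theorem B.

\begin{thm}\label{thm:nondeg}
Let $r\geq0$ and let $z\in H^2_\pm$ be a critical point of $\FF_r$. Then
$z'\neq0$, and the kernel of the Hessian at $z$ is $\R z'$.
\end{thm}

%%%
\subsection{Analysis of critical points}
%%%

For any nonzero $z\in H^2_\pm$, critical or not, define a function $e$ and
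a number $V$ by
$$
  e:=z'^2+bz^2+az^4-c,\qquad V:=c+k-2K.
$$

\begin{lemma}\label{lem:eV}
Let $r\in\R$. At a critical point of $\FF_r$ we have $e=0$ and $V=0$. If
$\xi$ lies in the kernel of the Hessian, then also $\delta e=0$ and
$\delta V=0$.
\end{lemma}

\textbf{Proof: }
By~\eqref{eq:G}, every nonzero $z$ satisfies
$$
  e'=2z'G,\qquad \int e=K+bA+aB-c=0,\qquad \la G,z\ra=-K+bA+2aB=V.
$$
So $G=0$ implies $e=0$ and $V=0$. Applying $\delta$ to the three identities
gives the second claim.
\hfill$\square$
\smallskip

For every nonzero $z$ we also have
\begin{equation}\label{eq:FV}
  \FF_r=6AK+2AV,\qquad 2bA=c-3k+V.
\end{equation}
Consider the two nonnegative functions of integral one
$$
  \phi:=\frac{z^2}{A},\qquad\psi:=\frac{z^4}{B}.
$$
At a critical point, \eqref{eq:FV} turns the equation $e=0$ into
\begin{equation}\label{eq:first}
  2z'^2=c(2-\phi)+k(3\phi-2\psi),
\end{equation}
and the equation $zG-e=0$ reads
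\begin{equation}\label{eq:zz}
  zz''-z'^2=-c-az^4.
\end{equation}

%%%
\subsection{Proof of nondegeneracy}
%%%

Let $r\geq0$, let $z$ be a critical point, and let $\xi$ lie in the kernel
of the Hessian. Since $2K=c+k>0$, we have $z'\neq0$. Put
$$
  x:=\frac{\delta A}{A},\qquad W:=z'\xi'-z''\xi.
$$

{\bf Step 1. }{\it The Wronskian $W$ satisfies}
\begin{equation}\label{eq:W}
  W+xz'^2=xc(\phi-\psi).
\end{equation}
As $z$ is critical, $\delta\FF_r=0$. By~\eqref{eq:FV} and
Lemma~\ref{lem:eV} this means $\delta(AK)=0$. Together with $\delta V=0$
and $2K=c+k$ we get
$$
  \delta K=-xK,\qquad \delta c=-2xc,\qquad
  \delta k=2\,\delta K-\delta c=x(c-k).
$$
Since $kB$ is constant and $a=k/B$, and by the second equation
in~\eqref{eq:FV},
\begin{equation}\label{eq:ab}
\begin{aligned}
  B\,\delta a&=2\,\delta k=2x(c-k),\\
  A\,\delta b&=\tfrac12(\delta c-3\,\delta k)-\tfrac12x(c-3k)=-3x(c-k).
\end{aligned}
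\end{equation}
Because $bz+2az^3=-z''$, the equation $\delta e=0$ becomes
$$
  2W=\delta c-z^2\,\delta b-z^4\,\delta a=-2xc+x(c-k)(3\phi-2\psi).
$$
Adding $x$ times~\eqref{eq:first} gives~\eqref{eq:W}.
\smallskip

{\bf Step 2. }{\it We have $x=0$.}
Let $M:=\max z^2$. At a point where $z^2=M$ we have $z'=0$, so $e=0$ gives
$c=bM+aM^2$. Hence $e=0$ factors as
$$
  z'^2=(M-z^2)\,p,\qquad p:=\frac cM+az^2\ \geq\ \frac cM\ >0.
$$
From $z''=-zp+az(M-z^2)$ and $p'=2azz'$ we obtain
$$
  \Bigl(\frac{z'}p\Bigr)'+\frac{z''}p=\frac{2z''-2az(M-z^2)}{p}=-2z,
$$
and therefore
\begin{equation}\label{eq:weight}
  \frac Wp=\Bigl(\frac{z'\xi}{p}\Bigr)'+2z\xi.
\end{equation}
The function $z'\xi/p$ has period one, so $\int W/p=\delta A=xA$. Moreover,
$\int z'^2/p=M-A$. Dividing~\eqref{eq:W} by $p$ and integrating thus yields
\begin{equation}\label{eq:key}
  xM=x\int\frac cp\,(\phi-\psi).
\end{equation}
But $0<c/p\leq M$, so
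$$
  \int\frac cp\,(\phi-\psi)<\int\frac cp\,\phi\leq M.
$$
This forces $x=0$.
\smallskip

{\bf Step 3. }
Now~\eqref{eq:ab} and~\eqref{eq:W} give $\delta a=\delta b=0$ and $W=0$. So
$\xi$ solves the linear equation $\xi''+(b+6az^2)\xi=0$. The nonzero
function $z'$ solves it too, and the Wronskian of the two solutions
vanishes. Hence $\xi\in\R z'$, which proves Theorem~\ref{thm:nondeg}.
\hfill$\square$

%%%
\subsection{Uniqueness of symmetric critical points}
%%%

The space of {\em symmetric} loops is
$$
  H^2_{\rm sym}:=\{z\in H^2_-\mid z(1-\tau)=z(\tau)\}.
$$
Its elements vanish at the integers. A symmetric critical point is
{\em normalized and simple} if it is positive on $(0,1)$. The map $G$
respects the symmetry, so the gradient and the Hessian of $\FF_r$ on
$H^2_{\rm sym}$ are the restrictions of those on $H^2_-$.

\begin{prop}\label{prop:unique}
For $r\geq0$ there is exactly one normalized simple symmetric critical
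point of $\FF_r$. The Hessian at this point is positive definite on
$H^2_{\rm sym}$.
\end{prop}

\textbf{Proof: }
{\it Existence.} We minimize $\FF_r$ over $H^1_0(0,1)\setminus\{0\}$. A
bound $\FF_r\leq C$ implies $A\geq2/C$ and $K\leq C^2/4$. So a minimizing
sequence has a subsequence which converges, weakly in $H^1_0$ and
uniformly, to a nonzero limit $z$. This limit is a minimizer by lower
semicontinuity of $K$. Replacing $z$ by $|z|$, we may assume $z\geq0$.

The minimizer solves $z''+bz+2az^3=0$ on $[0,1]$, so it has no double
zeroes. Thus $z>0$ on $(0,1)$ and $z'(0)>0>z'(1)$. Since $z'^2+bz^2+az^4$
is constant, $z'(1)=-z'(0)$. Hence $z(1-\tau)=z(\tau)$ by uniqueness for
the initial value problem, and the antiperiodic extension of $z$ is a
normalized simple symmetric critical point.

{\it The Hessian.} It is nonnegative on $H^2_{\rm sym}$ because $z$ is a
minimizer. By Theorem~\ref{thm:nondeg} its kernel is
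$\R z'\cap H^2_{\rm sym}$, which is zero because $z'(0)\neq0$.

{\it Uniqueness.} Let $z$ be any normalized simple symmetric critical
point. Its {\em Levi-Civita transform} $q$ is defined by
$$
  q(t(\tau))=z(\tau)^2,\qquad t(\tau):=\frac1A\int_0^\tau z^2.
$$
It is continuous on $[0,1]$, vanishes at the end points, and is smooth and
positive in between. Its mean value is $\ol q=B/A$. It determines $z$,
since $d\tau=A\,dt/q$ and $1/A=\int dt/q$. From $\dot q=2Az'/z$
and~\eqref{eq:zz} we get
\begin{equation}\label{eq:q}
  \ddot q=\frac{2A^2(zz''-z'^2)}{z^4}=-\frac2{q^2}-\frac r{\ol q^{\,2}}
  \qquad\text{on }(0,1).
\end{equation}
Let $q$ and $\tilde q$ be two such transforms, named so that
$\int q\geq\int\tilde q$. By~\eqref{eq:q}, the function $q-\tilde q$ has
positive second derivative wherever it is positive, so it has no positive
maximum. Thus $q\leq\tilde q$, and comparing the integrals gives
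$q=\tilde q$.
\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Frozen planet orbits for mean interaction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $z_1\in H^2_+$ and $z_2\in H^2_\pm$ be nonzero; they describe the outer
and the inner electron. Their mean positions are
$m_i:=\|z_i^2\|^2/\|z_i\|^2$. The functional of~\cite{CFV1} is
$$
  \BB_{av}(z_1,z_2)=\FF_0(z_1)+\FF_0(z_2)-\frac1d,\qquad d:=m_1-m_2>0,
$$
while $\FF_r(z_i)=\FF_0(z_i)+r/m_i$. In a frozen planet orbit the outer
electron does not collide, so we normalize $z_1>0$. A pair is
{\em symmetric} if $z_1(1-\tau)=z_1(\tau)$ and $z_2\in H^2_{\rm sym}$. A
{\em normalized simple symmetric frozen planet orbit} is a symmetric
critical point with $z_1>0$ and $z_2>0$ on $(0,1)$, whose Levi-Civita
transforms satisfy $q_1>q_2$ everywhere.

%%%
\subsection{Reduction to $\FF_\rho$}
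%%%

Put $\kappa:=\sqrt2-1$, so that $\rho=\kappa^2$.

\begin{prop}\label{prop:red}
(a) A pair $(z_1,z_2)$ with $z_1>0$ is critical for $\BB_{av}$ if and only
if $z_2$ is critical for $\FF_\rho$ and $z_1$ is the constant with
$z_1^2=(2+\sqrt2)\,m_2$.

(b) At such a pair, $\BB_{av}$ has the same nullity as $\FF_\rho$ has at
$z_2$, and its Morse index is larger by one. For a symmetric pair this also
holds on the spaces of symmetric loops.
\end{prop}

\textbf{Proof: }
(a) By the chain rule, the pair is critical if and only if each $z_i$ is
critical for $\FF_{r_i}$, where
$$
  r_1:=-\frac{m_1^2}{d^2},\qquad r_2:=\frac{m_2^2}{d^2}.
$$
Suppose this holds. Evaluating~\eqref{eq:zz} at a maximum and at a minimum
of $z_1>0$ gives
$$
  c+a(\max z_1)^4\geq0\geq c+a(\min z_1)^4.
$$
Here $a<0$ because $r_1<0$, so $z_1$ is constant. By~\eqref{eq:G}, a nonzero
constant is critical for $\FF_r$ precisely when $r=-2$. The condition
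$r_1=-2$ means $m_1=\sqrt2\,d$, or equivalently $m_2=\kappa d$, or
$m_1=(2+\sqrt2)m_2$. It implies $r_2=\rho$. This proves both directions.

(b) Set $h:=m_2-\kappa d$, which vanishes at the critical point. Since
$m_1=d+m_2$ and $(1+\kappa)^2=2$, we have
$$
  \frac1d+\frac{\kappa^2}{m_2}-\frac2{m_1}=\frac{h^2}{m_1m_2d}.
$$
So on its whole domain the functional can be written as
\begin{equation}\label{eq:square}
  \BB_{av}(z_1,z_2)=\FF_{-2}(z_1)+\FF_\rho(z_2)-\frac{h^2}{m_1m_2d}.
\end{equation}
Moreover, $\FF_{-2}(z)=2AK+2\|z^2-A\|^2/(AB)$. Write $\xi_1^0$ for $\xi_1$
minus its mean value. As $z_1$ is constant, the second variation
of~\eqref{eq:square} in the direction $(\xi_1,\xi_2)$ is
$$
  \Bigl(4z_1^2\|(\xi_1^0)'\|^2+\frac{16}{z_1^4}\|\xi_1^0\|^2\Bigr)
  +D^2\FF_\rho(z_2)(\xi_2,\xi_2)-\frac{2\ell^2}{m_1m_2d},
$$
where $\ell:=Dh(z_1,z_2)(\xi_1,\xi_2)$. For $(\xi_1,\xi_2)=(1,0)$ we have
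$\ell=-2\kappa z_1\neq0$. Hence $(\xi_1^0,\xi_2,\ell)$ are linear
coordinates, on the full space as well as on the symmetric one. In these
coordinates the second variation is the direct sum of a positive definite
form, the second variation of $\FF_\rho$, and one negative square.
\hfill$\square$
\smallskip

By Theorem~\ref{thm:nondeg}, it follows that every critical point of
$\BB_{av}$ with $z_1>0$ has nullity one.

%%%
\subsection{Uniqueness of symmetric frozen planet orbits}
%%%

\begin{cor}\label{cor:mean}
The functional $\BB_{av}$ has exactly one normalized simple symmetric
frozen planet orbit. On symmetric loops its Hessian has trivial kernel and
index $1$, and the Hessian of $\FF_\rho$ at $z_2$ has trivial kernel and
index $0$.
\end{cor}

\textbf{Proof: }
This follows from Propositions~\ref{prop:unique} and~\ref{prop:red}, once
we check that $q_1>q_2$. By~\eqref{eq:q} the nonnegative function $q_2$ is
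concave on $[0,1]$, so $\max q_2\leq2m_2<(2+\sqrt2)m_2=q_1$.
\hfill$\square$
\smallskip

To obtain Theorem A, we pass from fixed period to fixed energy. Write
$\BB_{av}=\mathcal T+\mathcal U$, where
$\mathcal T:=2\sum_i\|z_i\|^2\|z_i'\|^2$ is the mean kinetic energy. The
terms $\mathcal T$ and $\mathcal U$ are homogeneous in $(z_1,z_2)$ of
degrees $4$ and $-2$, so $\mathcal U=2\mathcal T$ at a critical point. The
energy $\mathcal T-\mathcal U=-\mathcal T$ of our orbit is therefore
negative. For $s>0$, the rescaling $q_i(t)\mapsto s^2q_i(t/s^3)$ identifies
orbits of period $1$ with orbits of period $s^3$ and divides the energy by
$s^2$. So each negative energy occurs exactly once.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Determinant lines of self-adjoint Fredholm operators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use only the definition of the determinant line bundle,
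see~\cite[Appendix A.2]{MS}. Its fibre at a Fredholm operator $D:E\to F$ is
$\det(D)=\Lambda^{\rm max}(\ker D^*)\otimes\Lambda^{\rm max}(\ker D)$. If
$D$ is invertible, then $\det(D)=\R$, and the continuous section $1$ defines
the {\em tautological orientation}. Let $N\subset F$ be a subspace with
basis $v_1,\dots,v_n$. Over the open set of those $D$ for which
$$
  \widehat D:E\oplus N\to F,\qquad (w,v)\mapsto Dw+v
$$
is onto, the bundle is isomorphic to $\Lambda^{\rm max}\ker\widehat D$. For
invertible $D$, this isomorphism sends $1$ to $\bigwedge_j(-D^{-1}v_j,v_j)$.

Let the inclusion $\iota:E\to F$ be compact with dense image. Then every
$T\in\FF_s^{>\mathfrak R}(E,F)$ has compact resolvent, and hence a finite
number $i(T)$ of negative eigenvalues, counted with multiplicity. The
following is Theorem C, together with the sign rule used in the count.

\begin{thm}\label{thm:det}
The determinant line bundle over $\FF_s^{>\mathfrak R}(E,F)$ has a unique
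orientation which is tautological at all operators with positive spectrum.
At an invertible operator $T$ it is $(-1)^{i(T)}$ times the tautological
one.
\end{thm}

\textbf{Proof: }
Consider the homotopy $T_\lambda:=T+\lambda\iota$,
$0\leq\lambda\leq\lambda_0:=|\mathfrak R|$. It stays in
$\FF_s^{>\mathfrak R}(E,F)$, and each $T_{\lambda_0}$ has positive spectrum
and so is invertible. By homotopy lifting for the orientation double cover,
the tautological orientation at $\lambda=\lambda_0$ extends uniquely over
the homotopy. At $\lambda=0$ this gives an orientation over
$\FF_s^{>\mathfrak R}(E,F)$. Any orientation as in the statement must agree
with it, by continuity along the paths $T_\lambda$.

It remains to prove the sign rule, whose case $i(T)=0$ is the required
normalization. Let $T$ be invertible and let $N\subset E$ be the sum of its
negative eigenspaces. Each $T_\lambda$ preserves $N$ and maps
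$E\cap N^\perp$ bijectively onto $N^\perp$. So $\widehat{T_\lambda}$ is onto,
with kernel $\{(-v,T_\lambda v)\mid v\in N\}$, and
$$
  \sigma_\lambda:=\textstyle\bigwedge_j(-v_j,T_\lambda v_j)
$$
is a continuous nowhere vanishing section along the path. Where $T_\lambda$
is invertible, $\sigma_\lambda$ is the tautological section multiplied by
the determinant of the endomorphism $T_\lambda|_N$. This determinant is
positive at $\lambda=\lambda_0$ and has sign $(-1)^{i(T)}$ at $\lambda=0$.
\hfill$\square$
\smallskip

The orientation constructed in~\cite{CFV2} is also tautological at positive
operators, so the two agree. For operators bounded from above, use the
homotopy $T-\lambda\iota$.

\end{document}
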